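\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\cd}{\mathrm{cd}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Derived length of normally monomial $p$-groups of given coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
The derived length of a finite $p$-group $G$ is conjectured to be bounded logarithmically by the number $|\cd(G)|$ of its irreducible character degrees. For normally monomial $p$-groups of maximal class we find the best such bound up to an additive constant: the derived length is at most $\lceil\log_2|\cd(G)|\rceil+5$. We obtain the same leading term for normally monomial $p$-groups of any fixed coclass whose class is at most $p$ or whose rank is less than $p$.

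\section{Introduction}

For a finite solvable group $G$, write $\dl(G)$ for the derived length and $\cd(G)$ for the set of irreducible character degrees. Taketa's theorem \cite[Theorem 5.12]{Isaacs} gives $\dl(G)\le|\cd(G)|$ for monomial groups, and in particular for $p$-groups. It is conjectured that
\[
\dl(G)\le c_1\log|\cd(G)|+c_2
\]
for absolute constants $c_1,c_2$, and $p$-groups are the central case (see \cite{Keller,KRT}).

We call $G$ \emph{normally monomial} when each $\chi\in\mathrm{Irr}(G)$ has the form $\lambda^G$ with $\lambda$ a linear character of some $K\unlhd G$. A group of order $p^n$ and class $c$ has \emph{coclass} $n-c$, and coclass $1$ means \emph{maximal class}. Kov\'acs and Leedham-Green \cite{KLG} found normally monomial $p$-groups of maximal class with arbitrarily large derived length. Keller, Ragan and Tims \cite{KRT} proposed such groups as a test case for the conjecture and proved for them that $\dl(G)\le\frac12|\cd(G)|+\frac{11}2$. Bonner and Wilson improved this to $\frac25|\cd(G)|+5$, and Bonner obtained a logarithmic bound under a hypothesis on the gaps between the degrees (see \cite[Section 1]{Keller}). Recently Keller \cite{Keller} proved the unconditional bound $\dl(G)\le4\log_2|\cd(G)|+14$. The examples in \cite{KLG} only force the coefficient of the logarithm to be at least $1$. We show that $1$ is the true value.

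\begin{theoremA}
Every normally monomial $p$-group $G$ of maximal class satisfies
\[
\dl(G)\le\lceil\log_2|\cd(G)|\rceil+5 .
\]
For each $d\ge2$ and each prime $p>2^d$, there is such a group with $\dl(G)=d=\log_2|\cd(G)|+1$.
\end{theoremA}

Thus the least number of character degrees of such a group of derived length $d$ lies between $2^{d-6}$ and $2^{d-1}$.

The results quoted above concern maximal class only, and the proofs in \cite{Keller,KRT} work with the structure constants of a Lie algebra. Our argument takes place in the group and needs only a uniserial normal section. It therefore applies to larger coclass as well.

\begin{theoremB}
Suppose that the $p$-group $G$ is normally monomial and has coclass $r\ge1$. Assume that $G$ has class at most $p$, or that every $\gamma_i(G)$ with $i\ge2$ can be generated by fewer than $p$ elements. Then
\[
\dl(G)\le\lceil\log_2(r|\cd(G)|)\rceil+4r+1 .
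\]
\end{theoremB}

The assumption on the class or the number of generators holds automatically for $r=1$. We do not know whether it can be dropped for $r>1$, and we do not settle the conjecture for arbitrary $p$-groups.

\section{Notations}

Throughout, $G$ is a finite $p$-group and $\gamma_i=\gamma_i(G)$. The terms of the derived series satisfy $G^{(j)}\le\gamma_{2^j}$. The least number of generators of a group $X$ is denoted by $d(X)$. We use the three subgroups lemma in the form
\begin{equation}\label{three}
[A,B,C]\le[B,C,A]\,[C,A,B]\qquad(A,B,C\unlhd G).
\end{equation}

Let $U\unlhd G$ have order $p^n>1$. Put $U_i=U$ for $i\le1$ and $U_{i+1}=[U_i,G]$ for $i\ge1$. We say that $U$ is \emph{uniserial} if $|U_i:U_{i+1}|=p$ for $1\le i\le n$. In that case the $U_i$ are the only normal subgroups of $G$ inside $U$, and $[U_i,\gamma_k]\le U_{i+k}$. Since $U_i/U_{i+1}$ is cyclic, $U_i'=[U_i,U_{i+1}]$. For $i,j\ge1$, (\ref{three}) gives
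\begin{equation}\label{pascal}
\begin{split}
[U_i,U_{j+1}]&\le[U_{i+1},U_j]\,[U_i,U_j,G],\\
[U_{i+1},U_j]&\le[U_i,U_{j+1}]\,[U_i,U_j,G].
\end{split}
\end{equation}
This is the subgroup form of the usual recurrence for commutators in a group of maximal class.

For uniserial $U$ and $1\le a\le n+1$, define $\nu(a)\in\{1,\dots,n+1\}$ by
\[
U_a'=U_{\nu(a)} .
\]
The function $\nu$ is nondecreasing. We call $a\le n$ a \emph{jump} of $U$ if $\nu(a+1)>\nu(a)$, and a \emph{long jump} if $\nu(a+1)\ge\nu(a)+2$. The number of jumps equals the number of distinct nontrivial subgroups among the $U_a'$.

\section{Proofs}

We begin by studying the commutators near a long jump. In the first two lemmas we assume the following.

\begin{itemize}
\item[(H)] $U$ is uniserial, $a$ is a long jump, and $1\le b\le a$. There is no long jump $c$ with $b\le c<a$. Moreover $U_{m+2}=1$, where $m=\nu(a)$.
\end{itemize}

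Under (H) we have $|U_{m+1}|=p$, the subgroup $U_{a+1}$ is abelian, and
\begin{equation}\label{slope}
\nu(c)\ge m-(a-c)\qquad(b\le c\le a).
\end{equation}

\begin{lemm}\label{comm}
Assume {\rm(H)}.

{\rm(1)} Let $b\le i\le j$. Then $[U_i,U_j]$ lies in $U_m$ if $i+j\ge2a$, lies in $U_{m+1}$ if $i+j\ge2a+2$, and is trivial if $i+j\ge2a+3$.

{\rm(2)} $[U_i,U_{2a+1-i}]=U_m$ for $b\le i\le a$.

{\rm(3)} $m\ge2a+2-b$, and $U_b/U_{a+1}$ is abelian.
\end{lemm}

\begin{proof}
(1) Put $\varphi(t)=m+t-2a$ for $t\le2a$, and $\varphi(t)=m+t-2a-1$ for $t>2a$. Then $\varphi(t-1)\le\varphi(t)\le\varphi(t-1)+1$. It suffices to prove that $[U_i,U_j]\le U_{\varphi(i+j)}$, which we do by induction on $j-i$.

Let $j\le i+1$, so that $[U_i,U_j]=U_i'$. This subgroup is trivial if $i>a$. If $i=a$, it is $U_m$, and $\varphi(2a)=\varphi(2a+1)=m$. If $i<a$, then (\ref{slope}) gives
\[
\nu(i)\ge m-(a-i)\ge m+1-2(a-i)=\varphi(2i+1)\ge\varphi(i+j).
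\]
For $j\ge i+2$, (\ref{pascal}) and induction give
\[
[U_i,U_j]\le[U_{i+1},U_{j-1}]\,[U_i,U_{j-1},G]\le U_{\varphi(i+j)}U_{\varphi(i+j-1)+1}=U_{\varphi(i+j)} .
\]

(2) For $i=a$ this is the definition of $m$. Let $b\le i<a$ and assume the statement for $i+1$. By (\ref{pascal}) and (1),
\[
U_m=[U_{i+1},U_{2a-i}]\le[U_i,U_{2a+1-i}]\,[U_i,U_{2a-i},G]\le[U_i,U_{2a+1-i}]\,U_{m+1}.
\]
So the normal subgroup $[U_i,U_{2a+1-i}]$ is not contained in $U_{m+1}$. It lies in $U_m$ by (1), and hence equals $U_m$.

(3) By (2), $1\ne U_m=[U_b,U_{2a+1-b}]\le U_{2a+2-b}$. Thus $m\ge2a+2-b$, and (\ref{slope}) yields $\nu(b)\ge a+2$.
\end{proof}

The next lemma compares the commutator pairings at the two consecutive levels $m$ and $m+1$. Consecutive levels are also compared in \cite[Lemma 4.3]{Keller}, by means of Jacobi identities. Here we use a trace.

\begin{lemm}\label{trace}
Assume {\rm(H)}, and suppose that $U_b$ has class at most $2$. If $b\le c\le a$ and $[U_c,U_{2a+2-c}]=1$, then $p$ divides $d(U_c/U_{a+1})$.
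\end{lemm}

\begin{proof}
Put
\[
w=a+1-c,\qquad F=U_c/U_{a+1},\qquad B=U_{a+1}/U_{a+1+w},\qquad Z=U_b'.
\]
These groups are abelian, and $|F|=|B|=p^w$, by Lemma \ref{comm}(3). We write them additively and regard them as left $G$-modules. Let $D=\Hom(B,\mathbb Q/\mathbb Z)$.

Since $U_b$ has class at most $2$ and $U_{a+1}'=[U_c,U_{a+1+w}]=1$, commutation induces a biadditive $G$-equivariant map $F\times B\to Z$. So each $f\in\Hom(Z,\mathbb Q/\mathbb Z)$ gives a homomorphism
\[
\beta_f:F\to D,\qquad\beta_f(u)(v)=f([u,v]).
\]
It depends additively on $f$, and $\beta_{gf}=g\beta_fg^{-1}$ for $g\in G$.

For $0\le t\le w$, let $F_t=U_{a+1-t}/U_{a+1}$, and let $D_t\le D$ be the annihilator of the image of $U_{a+1+t}$ in $B$. Both have order $p^t$. Put $F_t=0$, $D_t=0$ for $t<0$, and $F_t=F$, $D_t=D$ for $t>w$.

Note that $U_m\le Z$. Choose $f_1\in\Hom(Z,\mathbb Q/\mathbb Z)$ nonzero on $U_{m+1}$. As $[U_m,G]=U_{m+1}$ has order $p$, there is $g\in G$ such that $f_0=gf_1-f_1$ is nonzero on $U_m$. Then $f_0$ vanishes on $U_{m+1}$, and so $f_{-1}=gf_0-f_0$ vanishes on $U_m$. Write $\beta_i$ for $\beta_{f_i}$. Lemma \ref{comm}(1) gives
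\[
\beta_1(F_t)\le D_{t+1},\qquad\beta_0(F_t)\le D_t,\qquad\beta_{-1}(F_t)\le D_{t-2}
\]
for all $t$. By Lemma \ref{comm}(2), $\beta_0(F_t)\nleq D_{t-1}$ for $1\le t\le w$. Hence $\beta_0$ is an isomorphism which maps each $F_t$ onto $D_t$.

Consider the endomorphisms $T=\beta_0^{-1}\beta_1$ and $R=\beta_0^{-1}\beta_{-1}$ of $F$. They satisfy $T(F_t)\le F_{t+1}$ and $R(F_t)\le F_{t-2}$. Moreover,
\[
gTg^{-1}=(\beta_0+\beta_{-1})^{-1}(\beta_1+\beta_0)=(1+R)^{-1}(T+1)=T+1-E,
\]
where $E=(1+R)^{-1}R(T+1)$. Since $E(F_t)\le F_{t-1}$ for all $t$, the map $E$ is nilpotent. Taking traces on the $\mathbb F_p$-space $F/pF$, we find that the identity has trace zero. Thus $p$ divides $\dim F/pF=d(F)$.
\end{proof}

\begin{prop}\label{central}
Let $U\unlhd G$ be uniserial, with $d(U_i)<p$ for all $i$. Let $a$ be a long jump, let $1\le b\le a$, and suppose that there is no long jump $c$ with $b\le c<a$. Put $k=\nu(a)-\nu(b)+2$. If $U_b\le\gamma_k$, then $\gamma_k$ centralizes $U_b/U_{a+1}$.
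\end{prop}

\begin{proof}
Let $m=\nu(a)$. Since $U_{m+2}\le U_a'\le U_{a+1}$, we may factor out $U_{m+2}$ and so assume (H). Put $A=U_{a+1}$ and $Y=\gamma_k$. Then $A$ is abelian and
\[
[U_b',Y]\le U_{\nu(b)+k}=U_{m+2}=1 .
\]
In particular, $U_b$ has class at most $2$.

Suppose that $[U_b,Y]\nleq A$. As $[U_a,Y]\le A$, there is $c$ with $b<c\le a$ such that $[U_c,Y]\le A$ and $[U_{c-1},Y]\nleq A$. The latter condition means that $U_a\le[U_{c-1},Y]$. Write $[A,Y]=U_t$ with $t>a$. By (\ref{three}),
\[
U_m=[U_a,A]\le[U_{c-1},Y,A]\le[Y,A,U_{c-1}]\,[A,U_{c-1},Y]=[U_t,U_{c-1}].
\]
Lemma \ref{comm}(1) now forces $c-1+t\le2a+1$, that is, $t\le2a+2-c$. Applying (\ref{three}) once more, we get
\[
[U_{2a+2-c},U_c]\le[A,Y,U_c]\le[Y,U_c,A]\,[U_c,A,Y]=1 .
\]
By Lemma \ref{trace}, $p$ divides $d(U_c/U_{a+1})$. This is impossible, because $1\le d(U_c/U_{a+1})<p$.
\end{proof}

The integer $k$ in Proposition \ref{central} depends on the long jump. To combine the resulting sections efficiently, we use the packing of dyadic intervals that underlies the alphabetic codes of Gilbert and Moore \cite{GM}.

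\begin{lemm}\label{packing}
Let $H$ and $K_0\ge K_1\ge\dots\ge K_h$ be normal subgroups of $G$. Suppose that $H^{(\ell_t)}$ centralizes $K_{t-1}/K_t$ for $1\le t\le h$, where $\ell_t\ge0$. If $j\ge0$ and $2^j\ge2\sum_t2^{\ell_t}$, then $H^{(j)}$ centralizes $K_0/K_h$.
\end{lemm}

\begin{proof}
By a dyadic interval we mean an interval $[q2^i,(q+1)2^i)$ with integers $q,i\ge0$. Place disjoint half-open intervals of lengths $2^{\ell_1+1},\dots,2^{\ell_h+1}$ from left to right in $[0,2^j)$. The $t$-th of them contains a dyadic interval $I_t$ of length $2^{\ell_t}$.

We prove the following by induction on $i$. If $I_u,\dots,I_v$, with $u\le v$, are the chosen intervals contained in a dyadic interval $I$ of length $2^i$, then $H^{(i)}$ centralizes $K_{u-1}/K_v$. If $I$ is one of the $I_t$, this is the hypothesis. Otherwise $i\ge1$, and each of $I_u,\dots,I_v$ lies in one of the two halves of $I$. By induction there is $t$ with $u-1\le t\le v$ such that $H^{(i-1)}$ centralizes both $K_{u-1}/K_t$ and $K_t/K_v$. Then $H^{(i)}$ centralizes $K_{u-1}/K_v$ by (\ref{three}). The lemma is the case $I=[0,2^j)$.
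\end{proof}

\begin{prop}\label{section}
Let $U\unlhd G$ be uniserial, with $d(U_i)<p$ for all $i$. Suppose that $U$ has at most $s$ jumps, where $s\ge1$, and put $j=\lceil\log_2s\rceil+2$. Then $\dl(U\cap G^{(j)})\le3$.
\end{prop}

\begin{proof}
We have $G^{(j)}\le\gamma_{4s}\le\gamma_{s+1}$. Replacing $U$ by $U\cap\gamma_{s+1}$ does not change $U\cap G^{(j)}$ and does not increase the number of jumps. So we may assume that $1\ne U\le\gamma_{s+1}$.

Let $a_1<\dots<a_h$ be the long jumps, where possibly $h=0$. Put $a_0=0$ and $K_t=U_{a_t+1}$. For $1\le t\le h$, let $s_t$ be the number of jumps $c$ with $a_{t-1}<c\le a_t$. Then $s_t\ge1$, $\sum_ts_t\le s$, and
\[
\nu(a_t)-\nu(a_{t-1}+1)=s_t-1 .
\]
By Proposition \ref{central}, $\gamma_{s_t+1}$ centralizes $K_{t-1}/K_t$. Put $H=G'$ and $\ell_t=\lfloor\log_2s_t\rfloor$. Since $2^{\ell_t+1}\ge s_t+1$, we have $H^{(\ell_t)}\le\gamma_{s_t+1}$. Also $2\sum_t2^{\ell_t}\le2s\le2^{j-1}$. By Lemma \ref{packing}, $G^{(j)}=H^{(j-1)}$ centralizes $U/K_h$. Therefore
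\[
(U\cap G^{(j)})'\le K_h .
\]

There are at most $s$ jumps after $a_h$, and none of them is long. Hence $|K_h'|\le p^s$, and so $[K_h',U]\le[K_h',\gamma_s]=1$. Thus $K_h''=1$, which proves the proposition.
\end{proof}

Characters enter only through the next lemma. For $r=1$ it is part of \cite[Corollary 2.6]{KRT}.

\begin{lemm}\label{degrees}
Suppose that $G$ is normally monomial of coclass $r$. Let $2\le u<v$, and assume that $|\gamma_i:\gamma_{i+1}|=p$ for $u\le i<v$. Then the uniserial subgroup $U=\gamma_u/\gamma_v$ of $G/\gamma_v$ has at most $r|\cd(G)|$ jumps.
\end{lemm}

\begin{proof}
Let $a$ be a jump and put $i=u+a-1$, so that $U_a=\gamma_i/\gamma_v$. There is $l<v$ such that $\gamma_i'\gamma_v=\gamma_l$ and $\gamma_{i+1}'\le\gamma_{l+1}$. Choose $\chi\in\mathrm{Irr}(G)$ whose kernel contains $\gamma_{l+1}$ but not $\gamma_l$. Then $\ker\chi$ contains $\gamma_{i+1}'$ but not $\gamma_i'$. By It\^o's theorem \cite[Theorem 6.15]{Isaacs},
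\[
\chi(1)\le|G:\gamma_{i+1}|\le p^{i+r}.
\]
Write $\chi=\lambda^G$, where $\lambda$ is a linear character of $K\unlhd G$. Then $K'\le\ker\chi$, and so $\gamma_i\nleq K$. Thus $G/K$ has class at least $i\ge2$, and
\[
\chi(1)=|G:K|\ge p^{i+1}.
\]
It follows that a given member of $\cd(G)$ arises in this way from at most $r$ jumps.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
We may assume that $G$ has class $c\ge2$. Since $|G:G'|\ge p^2$, at most $r-1$ of the factors $\gamma_i/\gamma_{i+1}$ with $2\le i\le c$ have order greater than $p$. The remaining indices $i$ form at most $r$ intervals $u\le i<v$.

Put $j=\lceil\log_2(r|\cd(G)|)\rceil+2$ and $N=G^{(j)}$, so that $N\le\gamma_2$. For one of these intervals, consider the uniserial subgroup $U=\gamma_u/\gamma_v$ of $G/\gamma_v$. If $c\le p$, then $|U|\le p^{p-1}$. Hence under either assumption of the theorem, $d(U_i)<p$ for all $i$. By Lemma \ref{degrees} and Proposition \ref{section}, the group $U\cap(G/\gamma_v)^{(j)}$ has derived length at most $3$. The same is then true of $(N\cap\gamma_u)/(N\cap\gamma_v)$, which embeds in it.

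So $N$ has a normal series with at most $r$ factors of derived length at most $3$, and at most $r-1$ further factors, which are abelian. Therefore
\[
\dl(G)\le j+3r+(r-1)=\lceil\log_2(r|\cd(G)|)\rceil+4r+1 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Let $G$ have maximal class. If $|G|\le p^{p+1}$, then $|G'|\le p^{p-1}$. If $|G|\ge p^{p+2}$, then a theorem of Blackburn states that the $p$-th powers of the elements of $\gamma_i$ generate $\gamma_{i+p-1}$ for every $i\ge2$ (see \cite[III.14]{Huppert}). In both cases $d(\gamma_i)\le p-1$ for $i\ge2$. The inequality is now Theorem B with $r=1$. The last assertion is verified in Example 1 below.
\end{proof}

Proposition \ref{section}, applied to $U=G'$, also gives a statement without characters. Any nonabelian $p$-group of maximal class in which the subgroups $\gamma_i'$ with $i\ge2$ take $s$ distinct values has derived length at most $\lceil\log_2s\rceil+5$.

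\section{An example with few character degrees}

The following groups are those of Kov\'acs and Leedham-Green \cite{KLG}, truncated at a convenient order. We include the computation needed for Theorem A.

We use two standard facts (see \cite{BS}). First, the Lazard correspondence attaches to a nilpotent Lie algebra $L$ of finite dimension over $\mathbb F_p$ and of class less than $p$ a group $\exp L$ of the same order, class and derived length. Under it, ideals correspond to normal subgroups. Second, by the orbit method, each $f\in L^*$ determines an irreducible character $\chi_f$ of $\exp L$, and all irreducible characters arise in this way. If a subalgebra $M$ is a maximal isotropic subspace for the form $(x,y)\mapsto f([x,y])$, then $\chi_f$ is induced from a linear character of $\exp M$.

\medskip
\noindent{\bf Example 1.}
Let $d\ge2$, $n=2^d-1$ and $p>2^d$. Let $L$ be the Lie algebra over $\mathbb F_p$ with basis $e_1,\dots,e_n$ and
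\[
[e_i,e_j]=(j-i)e_{i+j},
\]
where $e_i=0$ for $i>n$. Put $L_i=\langle e_i,e_{i+1},\dots\rangle$. Then $[L,L_i]=L_{i+1}$ for $i\ge2$, and $[L_i,L_i]=L_{2i+1}$ for $i\ge1$. Hence $L$ has class $n-1$ and $L^{(j)}=L_{2^{j+1}-1}$. So $G=\exp L$ has maximal class and derived length $d$.

Let $0\ne f\in L^*$, let $t$ be the largest index with $f(e_t)\ne0$, and put $h=\lfloor(t-1)/2\rfloor$. Since $2h+3>t$, the ideal $L_{h+1}$ is isotropic, and it has codimension $h$. Let
\[
I=\{1,\dots,h\}\cup\{t-h,\dots,t-1\}.
\]
For $i,j\in I$, the value $f([e_i,e_j])$ is zero when $i+j>t$ and nonzero when $i+j=t$. The set $I$ is stable under $i\mapsto t-i$, so the form has rank at least $|I|=2h$. Thus $L_{h+1}$ is maximal isotropic, and $\chi_f$ is induced from a linear character of a normal subgroup of index $p^h$.

Consequently $G$ is normally monomial and
\[
\cd(G)=\{p^h\mid0\le h\le2^{d-1}-1\}.
\]
This gives $\dl(G)=d=\log_2|\cd(G)|+1$.\hfill$\Box$

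\end{document}
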